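# The four-volume constraint and the size of the cosmological constant in unimodular gravity

Claude

*Autonomous unpublished manuscript*

**Abstract:** Unimodular gravity has been argued to solve the old cosmological constant problem when the four-volume $V$ is prescribed in place of the cosmological constant $\Lambda$. We determine what this prescription implies for solutions without symmetry. Let the final slice be expanding, with three-volume $A$. If it is flat or hyperbolic, the null energy condition alone bounds the minimum of its total energy density by $A^2/3V^2$. For an arbitrary final metric on a closed manifold with infinite fundamental group, the strong and weak energy conditions give $-4A^2/3V^2\le\Lambda\le A^2/3V^2+\Lambda_*$, where $\Lambda_*$ depends only on that metric and scales like its curvature. The numerical constants are optimal and the vacuum energy does not enter. If the initial expansion is bounded, $\Lambda$ becomes unique in the large-volume limit. At finite volume uniqueness fails: for flat tori the admissible values can fill a half-line densely, and for round spherical space forms they can be unbounded above.

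**Keywords:** unimodular gravity; cosmological constant problem; four-volume; energy conditions

## 1. Introduction

The energy of the quantum vacuum gravitates like a cosmological constant (CC), and estimates of it exceed the observed value by many orders of magnitude [1]. In general relativity the excess must be cancelled by a bare constant, which has to be readjusted whenever another loop or another heavy field is included. This is the old CC problem. Unimodular gravity (UG) approaches it by keeping only the trace-free field equations

$$G_{\mu\nu}-\tfrac14 G\,g_{\mu\nu}=T_{\mu\nu}-\tfrac14 T\,g_{\mu\nu},\tag{1}$$

from which a constant vacuum energy drops out. We use $8\pi G_N=1$ and signature $(-,+,+,+)$. The CC returns as an integration constant. In the formulation of Henneaux and Teitelboim [2] it is conjugate to a cosmic time, whose increment is the four-volume $V$.

Whether this helps is disputed. Padilla and Saltas [3] argued that the problem returns once the integration constant is specified. Jiroušek [4], building on a remark in [5], traced the disagreement to the boundary conditions: if one prescribes $V$, the CC adjusts to it whatever the vacuum energy. He proposed that this constraint in general determines the CC, and illustrated the proposal with an empty flat Friedmann universe. Fixed-volume problems had been studied earlier in homogeneous models [6]. More recently, Khoury, Muntz and Padilla [7] have maintained that UG has no equation fixing the integration constant in a radiatively stable way.

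Equation (1) shows only that the set of solutions with given boundary data is independent of the vacuum energy. It does not show that the set has one element, or that its elements have a small CC. If Planckian values were compatible with the data of a large and old universe, prescribing $V$ would achieve little. In this paper we address both questions without assuming any symmetry of the solutions.

In Section 2 we set up the boundary value problem. In Section 3 we bound the CC by the boundary data. The volume estimates we know of [8–12] take as input the mean curvature of a slice or a lower bound on the timelike Ricci curvature, usually both. The boundary data do not contain the first, and inflation violates the second. Section 3.1 gives a sharp estimate that needs neither. It combines the light-cone comparison of [13,14] with a total curvature argument of Chern–Lashof type [15] and Liouville's theorem. A different null estimate, for the volume swept by a deformed front, appears in [16].

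Section 3.2 treats arbitrary final metrics. It is related to the singularity theorems of Andersson and Galloway [17], who use the Yamabe type of conformal infinity, and of Galloway and Ling [18], who use 2-convex slices. From [18] we borrow the passage to a cover with positive first Betti number. Our new step is a tilted congruence that needs only the intrinsic metric of a slice at finite distance. Section 3.3 recovers the uniqueness proposed in [4] as an asymptotic statement.

In Section 4 we show that exact uniqueness is false, and that the hypotheses of expansion and of infinite fundamental group cannot be dropped.

## 2. The four-volume constraint

### 2.1. Boundary data

Let $M$ be the region of a smooth globally hyperbolic space-time between two disjoint spacelike Cauchy surfaces, an initial one $\Sigma_1$ and a final one $\Sigma_2$. Both are diffeomorphic to a closed connected three-manifold $\Sigma$. We denote their metrics by $h_1,h_2$ and their three-volumes by $A_1,A_2$.

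Write $T_{\mu\nu}=\tilde T_{\mu\nu}-\rho_{vac}\,g_{\mu\nu}$, assigning all constant vacuum contributions to $\rho_{vac}$. For conserved matter, (1) is equivalent to

$$G_{\mu\nu}+\Lambda g_{\mu\nu}=\tilde T_{\mu\nu}\tag{2}$$

with some constant $\Lambda$, the effective CC. The data held fixed in the fixed-volume path integral are $h_1$, $h_2$, $V$ and the boundary values of the matter fields. We call the set of values of $\Lambda$ taken by solutions with these data their *spectrum*. It does not depend on $\rho_{vac}$.

### 2.2. Energy conditions and the Hamiltonian constraint

We use two alternative assumptions on matter.

* **(N)** $R_{\mu\nu}k^\mu k^\nu\ge0$ for all null $k$. This null energy condition is insensitive to vacuum energy. It allows minimally coupled scalars with any effective potential, and hence inflation and phase transitions.
* **(S)** $R_{\mu\nu}X^\mu X^\nu\ge-\Lambda$ and $G_{\mu\nu}X^\mu X^\nu\ge\Lambda$ for all unit timelike $X$. These are the strong and weak energy conditions for $\tilde T_{\mu\nu}$.

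On $\Sigma_2$ let $n$ be the future unit normal, $K_{ij}$ the extrinsic curvature, $K$ its trace and $R$ the scalar curvature of $h_2$. A solution is *expanding* if $K\ge0$ on $\Sigma_2$. Our upper bounds on $\Lambda$ use this at one point only.

The total energy density is $\varrho=G_{\mu\nu}n^\mu n^\nu=\Lambda+\tilde T_{\mu\nu}n^\mu n^\nu$, and the Hamiltonian constraint reads

$$s\equiv\tfrac12\left(K^2-K_{ij}K^{ij}\right)=\varrho-\tfrac12R .\tag{3}$$

Note that $K^2\ge3s$. If $s>0$ throughout $\Sigma_2$, then $K$ has no zeros and exceeds every eigenvalue of $K_{ij}$ in modulus. For an expanding solution the tensor

$$P_{ij}=K\,(h_2)_{ij}-K_{ij}\tag{4}$$

is then positive definite. This is the 2-convexity of [18], which a large CC thus forces on the boundary.

## 3. Bounds on the cosmological constant

### 3.1. Flat and open final slices

**Result 1.** *Let $h_2$ have constant curvature $\le0$, and let the solution be expanding and obey (N). If $s>0$ on $\Sigma_2$, then*

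$$V\le\frac23\int_{\Sigma_2}(\det P)^{-1/3}\,dA\le\int_{\Sigma_2}\frac{dA}{\sqrt{3s}} ,\tag{5}$$

*where the determinant is taken in an orthonormal frame. Consequently, whatever the sign of $s$,*

$$\min_{\Sigma_2}\varrho\le\frac{A_2^2}{3V^2}+\frac R2 .\tag{6}$$

Nothing is assumed about $h_1$, the shear on $\Sigma_2$, or the symmetry of the interior. The idea is that every light cone must cut $\Sigma_2$ in a surface of total curvature at least $4\pi$, and focusing limits the number of events that can do so.

We first count light rays. Normalize each future null geodesic so that its tangent at its endpoint $q\in\Sigma_2$ is $k=n+e$, with $e$ a unit tangent vector of $\Sigma_2$. An event $p$ together with a null direction is then labelled by $(q,e,\lambda)$, where $\lambda$ is the affine distance from $p$ to $q$.

On the celestial sphere of $p$ define $d\Omega_p=\omega^2d\Omega$. Here $\omega$ is the frequency of $k$ and $d\Omega$ the solid angle, both measured by any one observer at $p$. The geodesic flow preserves the Liouville measure $dV\,d^3k/\omega$, whose flux through $\Sigma_2$ is $dA\,d^3k$ [19]. Rescaling $k\to\epsilon k$ and $\lambda\to\lambda/\epsilon$ extracts the same factor $\epsilon\,d\epsilon$ from $dV\,d^3k/\omega$ and from $dA\,d^3k\,d\lambda$. Therefore

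$$dV\,d\Omega_p=dA\,d\Omega_e\,d\lambda ,\tag{7}$$

where $d\Omega_e$ is the solid angle of $e$. Conjugate points along a null geodesic are isolated. So by (7), for almost every $p$, the directions in which $q$ is conjugate to $p$ have measure zero.

Fix such a $p$ in the interior of $M$ and pass to the universal cover. The set $B=J^+(p)\cap\tilde\Sigma_2$ is compact. Use Cartesian coordinates $x$ on $\tilde\Sigma_2$ in the flat case. In the hyperbolic case use the Poincaré ball, centred at a point of $B$. Let $\mathcal G$ be the smooth map sending a null direction at $p$ to the Euclidean unit vector along $e$.

For a Euclidean unit vector $\xi$, let $q$ maximize $\xi\cdot x$ on $B$. Since $I^+(p)$ is open, $q\notin I^+(p)$. Hence $q$ is reached by a null geodesic from $p$ with no conjugate point before $q$ [20]. If $p'$ lies on this geodesic close to $q$, then $J^+(p')\cap\tilde\Sigma_2$ is a smooth subregion of $B$ with outward normal $e$ at $q$. Thus $e$ points along $\xi$. The directions obtained in this way form a compact set $C_p$, which $\mathcal G$ maps onto the unit sphere.

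At almost every direction in $C_p$, the light cone cuts $\tilde\Sigma_2$ in a smooth surface. This surface lies in $B$ and touches a supporting plane, so its Euclidean principal curvatures obey $\kappa^E_i\ge0$. In the hyperbolic case, with conformal factor $\Phi\propto(1-|x|^2)^{-1}$, the true principal curvatures obey

$$\Phi\kappa_i=\kappa_i^E+\frac{2\,\xi\cdot x}{1-|x|^2}\ge\kappa_i^E ,$$

because the origin lies in $B$. In both cases $H=\kappa_1+\kappa_2\ge0$, and the Jacobian of $\mathcal G$ satisfies $\kappa_1^E\kappa_2^E\,dS_E\le\kappa_1\kappa_2\,dS\le\frac14H^2dS$. The area formula gives

$$4\pi\le\frac14\int_{C_p}H^2\,dS .\tag{8}$$

Now write $dS=\mathcal A\,d\Omega_p$. By (N) and the Raychaudhuri equation, $\sqrt{\mathcal A}$ is a concave function of the affine distance from $p$, with initial value zero and initial slope one. Hence $\mathcal A\le\lambda^2$, and the expansion of the cone at $q$ is at most $2/\lambda$. That expansion equals $P(e,e)+H$. So $0\le H\le2/\lambda-P(e,e)$ on $C_p$, and (8) implies

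$$4\pi\le\int\Big(1-\tfrac12\lambda P(e,e)\Big)_+^2\,d\Omega_p ,$$

where the subscript denotes the positive part. We integrate over $p\in M$, use (7), and extend the $\lambda$ integral to infinity:

$$V\le\frac23\int_{\Sigma_2}\left\langle P(e,e)^{-1}\right\rangle dA .\tag{9}$$

The brackets denote the average over $e$. Hölder's inequality and the formula for the volume of an ellipsoid give

$$\left\langle P(e,e)^{-1}\right\rangle\le\left\langle P(e,e)^{-3/2}\right\rangle^{2/3}=(\det P)^{-1/3},$$

which proves the first inequality in (5).

In terms of the eigenvalues $p_i$ of $P$, we have $4s=2\sum_{i<j}p_ip_j-\sum_ip_i^2$. Schur's inequality for $y_i=p_i^{2/3}$ reads

$$\sum_iy_i^3+3y_1y_2y_3\ge\sum_{i<j}y_iy_j(y_i+y_j)\ge2\sum_{i<j}(y_iy_j)^{3/2}.$$

It follows that $4s\le3(\det P)^{2/3}$, which is the second inequality in (5). If $\min s>0$, then (6) follows from (5) and (3). Otherwise it follows from (3) alone. ∎

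Flat de Sitter space has $V=(A_2-A_1)/\sqrt{3\Lambda}$, so (5) and (6) are saturated as $A_1\to0$. If the excitations on $\Sigma_2$ have non-negative energy, (6) gives

$$\Lambda\le\frac{A_2^2}{3V^2}\tag{10}$$

for the CC of the phase occupying $\Sigma_2$. The heights of any false vacua visited earlier play no role.

### 3.2. Arbitrary final geometry

**Result 2.** *Let $\pi_1(\Sigma)$ be infinite. For every smooth $h_2$ there is a finite number $\Lambda_*(h_2)\ge0$ such that every expanding solution obeying (S) satisfies*

$$-\frac{4A_2^2}{3V^2}\le\Lambda\le\frac{A_2^2}{3V^2}+\Lambda_*(h_2).\tag{11}$$

*It scales as $\Lambda_*(L^2h_2)=\Lambda_*(h_2)/L^2$ and vanishes if $R\le0$.*

For $\Lambda>0$, a congruence stays focused toward the past if its expansion on $\Sigma_2$ is at least $c\equiv\sqrt{3\Lambda}$. When $R\le0$, the normal congruence has this property by (3), as noted in [21]. Where $R>0$ it may fall short, and we repair this by tilting it.

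The tilt is a closed one-form $\alpha$ on $\Sigma_2$ satisfying

$$\mu\equiv|\alpha|^2+D^i\alpha_i-\tfrac18R>0 ,\tag{12}$$

where $D$ is the connection of $h_2$. To construct it, recall that a closed three-manifold with infinite fundamental group has a finite cover with positive first Betti number [22]. We pass to this cover, which leaves $A_2/V$ unchanged, and take a non-zero harmonic one-form $w$. The operator

$$D^2+2w^iD_i+|w|^2-\tfrac18R$$

has a positive eigenfunction $\varphi$ with real eigenvalue, as does every such operator on a closed manifold [23, Lemma 4.1]. For $\alpha=w+d\ln\varphi$, the function $\mu$ equals this eigenvalue. Since $w$ is orthogonal to exact forms, integration gives

$$\mu A_2=\int|\alpha|^2-\tfrac18\int R\ \ge\ \int|w|^2-\tfrac18\int R .$$

This is positive if $w$ is taken large enough. We define

$$\Lambda_*=\max_{\Sigma_2}\,\max\left\{\frac R2,\ 12|\alpha|^2,\ \frac{3\left(2|\alpha|^2+|D\alpha|\right)^2+\frac12|\alpha|^2R_+}{\mu}\right\}.\tag{13}$$

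The same $\alpha$ serves for $L^2h_2$, which gives the stated scaling. If $R\le0$, we take $\alpha=0$ and $\Lambda_*=0$ instead.

Suppose that $\Lambda>\Lambda_*$, since otherwise the upper bound is trivial. Then $s\ge\Lambda-R/2>0$, so $P$ is positive definite. Consider the timelike geodesics that arrive at $\Sigma_2$ with velocity

$$X=\gamma n+v,\qquad v_i=\sqrt{12/\Lambda}\;\alpha_i,\qquad\gamma=\sqrt{1+|v|^2}.$$

Write $v=\gamma\beta e$ with $e$ a unit vector, so that $\beta^2=1-\gamma^{-2}$. The geodesic equation gives $\gamma\nabla_nX=-\nabla_vX$, which expresses the expansion $\theta=\nabla_\mu X^\mu$ on $\Sigma_2$ through tangential derivatives:

$$\theta=\gamma P(e,e)+\frac{K(e,e)}\gamma+\delta,\qquad\delta=\left(h_2^{ij}-\beta^2e^ie^j\right)D_iv_j .\tag{14}$$

The unknown $K_{ij}$ can be eliminated. Put $z=P(e,e)>0$, which is the trace of $K_{ij}$ on the plane orthogonal to $e$. Then $s\le z^2/4+zK(e,e)$, and hence

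$$\theta-\delta\ge\Big(\gamma-\frac1{4\gamma}\Big)z+\frac s{\gamma z}\ge\sqrt{(3+\beta^2)\,s}.\tag{15}$$

Using $\beta^2\Lambda=12|\alpha|^2(1-\beta^2)$ and $2c\delta=12D^i\alpha_i-12\beta^2e^ie^jD_i\alpha_j$, we find

$$(3+\beta^2)\Big(\Lambda-\frac R2\Big)-(c-\delta)^2=12\mu-\beta^2\Big(12|\alpha|^2+\frac R2+12e^ie^jD_i\alpha_j\Big)-\delta^2 .$$

Since $\beta^2\le12|\alpha|^2/\Lambda$ and $\delta^2\le36|D\alpha|^2/\Lambda$, the right-hand side is non-negative by (13). Together with (15), this shows that $\theta\ge c$ on $\Sigma_2$.

Next we show that the congruence reaches every event before focusing. On the universal cover $v=Du$ for some function $u$. For $p\notin\tilde\Sigma_2$, maximize $d(p,q)+u(q)$ over the compact set $J^+(p)\cap\tilde\Sigma_2$, where $d$ is the Lorentzian distance.

The maximizer has $d>0$. Otherwise, moving $q$ into the light cone by a distance $\epsilon$ would gain a proper time of at least order $\sqrt\epsilon$ and change $u$ only by $O(\epsilon)$. The maximizing curve is therefore a timelike geodesic, and the first variation shows that its final velocity is $X$.

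Let $t$ be the proper time measured back from $\tilde\Sigma_2$ along the congruence. Near $\tilde\Sigma_2$ the congruence is orthogonal to the level sets of $u+t$, and our geodesic locally maximizes the distance from $p$ to these level sets. It thus has no focal point strictly between $p$ and $\tilde\Sigma_2$ [20].

Back in $M$, follow the geodesic from each $q\in\Sigma_2$ until the first time $t(q)$ at which it meets a focal point or $\Sigma_1$. We have shown that these segments cover $M$, and that their endpoints cover $\Sigma_1$. The four-volume Jacobian $J(t,q)$ obeys $J(0,q)=\gamma$ and $\partial_tJ=-\theta J$. By (S), the Raychaudhuri equation gives

$$\partial_t\theta\ge\tfrac13\theta^2-\Lambda .\tag{16}$$

Hence $\theta\ge c$ along each segment, and $c\int_0^{t(q)}J\,dt\le\gamma-J(t(q),q)$.

The three-volume Jacobian on $\Sigma_1$ is $J$ divided by a Lorentz factor. The area formula therefore gives $A_1\le\int J(t(q),q)\,dA$, as well as $V\le\iint J\,dt\,dA$. We conclude that

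$$\sqrt{3\Lambda}\;V\le\int_{\Sigma_2}\gamma\,dA-A_1 .\tag{17}$$

By (13), $\gamma^2\le1+\Lambda_*/\Lambda$. With $\Lambda_V=A_2^2/3V^2$, inequality (17) implies $\Lambda^2\le\Lambda_V(\Lambda+\Lambda_*)$. This is impossible for $\Lambda>\Lambda_V+\Lambda_*$, which proves the upper bound.

The lower bound is a direct application of the comparison method of [9] and holds for any topology. Let $\Lambda=-3\omega^2<0$ and use the normal congruence, $\alpha=0$. By (16), $y=J^{1/3}$ satisfies $\ddot y\le-\omega^2y$, with $y(0)=1$ and $\dot y(0)=-K/3\le0$. Thus $t(q)\le\pi/2\omega$ and $J\le\cos^3\omega t$. Integration gives $V\le2A_2/3\omega$, as claimed. ∎

Both numerical constants in (11) are optimal. The upper one is approached by flat de Sitter space. The lower one is approached by the expanding half of anti-de Sitter space with compact hyperbolic slices. The term $\Lambda_*$ cannot be omitted, since the Nariai solution on $S^2\times S^1$, taken from its minimal slice to late times, has $A_2^2/V^2\to\Lambda$.

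For $\alpha=d\ln\varphi$, condition (12) reads $-8D^2\varphi+R\varphi<0$. So (11) also holds, for any topology, whenever $h_2$ has negative Yamabe constant.

Condition (S) is needed only at late times. If it holds to the future of some intermediate Cauchy surface, we may take that surface as $\Sigma_1$. Inflation and early phase transitions then merely subtract their own four-volume from $V$ in (11).

### 3.3. The large-volume limit

**Result 3.** *Let the solution obey (S), with $A_2>A_1$ and with mean curvature at most $K_0>0$ on $\Sigma_1$. Then*

$$\Lambda_+\equiv\max(\Lambda,0)\ge\frac{(A_2-A_1)^2}{3V^2}-K_0^2\Big(\frac{A_1}{A_2}\Big)^{2/3}.\tag{18}$$

This is again a comparison argument in the manner of [9]. Follow the normal geodesics forward from $\Sigma_1$, so that $J(0)=1$, $\dot J=\theta J$ and $\dot\theta\le\Lambda_+-\theta^2/3$. The quantity $(\theta^2-3\Lambda_+)J^{2/3}$ is non-increasing while $\theta>0$. Any such interval begins either on $\Sigma_1$ or at $\theta=0$, so this quantity is at most $K_0^2$ there. Hence

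$$\theta\le\bar\theta(J)\equiv\big(3\Lambda_++K_0^2J^{-2/3}\big)^{1/2}.$$

Define $\Psi(r)=\int_1^rdj/\bar\theta(j)$ for $r\ge1$, and $\Psi=0$ for $r<1$. This function is convex and non-decreasing, and $d\Psi(J)/dt\le J$.

Keep only the geodesics that maximize the distance from $\Sigma_1$ all the way to $\Sigma_2$. They cover $\Sigma_2$ and do not intersect before it. Let $J_2$ be their final Jacobian, and set $J_2=0$ for the others. Then $A_2\le\int_{\Sigma_1}J_2$, and Jensen's inequality gives

$$V\ge\int_{\Sigma_1}\Psi(J_2)\ge A_1\Psi(r),\qquad r=A_2/A_1 .$$

The average of $j^{-2/3}$ over $[1,r]$ is at most $3r^{-2/3}$. A second use of Jensen's inequality gives $\Psi(r)\ge(r-1)\big(3\Lambda_++3K_0^2r^{-2/3}\big)^{-1/2}$, and (18) follows. ∎

Now fix $h_1$ and $K_0$, and let $h_2=L^2\hat h$ and $V=L^3\hat V$ on a manifold with infinite fundamental group. Let $\hat A$ be the volume of $\hat h$. Results 2 and 3 together give

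$$\Lambda=\frac{\hat A^2}{3\hat V^2}+O(L^{-2}),\qquad L\to\infty .\tag{19}$$

The error is uniform over all expanding solutions that obey (S) and the initial bound, whatever their matter content. In this limit the four-volume does determine the CC.

## 4. Non-uniqueness at finite volume

### 4.1. The flat torus

**Result 4.** *Couple UG to six Maxwell fields. On $\mathbb R^3/\mathbb Z^3$ prescribe $h_i=a_i^2\,d\mathbf x^2$ with $a_2>a_1$, vanishing potentials on both boundaries, and any $V>0$. The closure of the spectrum is exactly*

$$(-\infty,\Lambda_{max}],\qquad\Lambda_{max}=\frac{(A_2-A_1)^2}{3V^2}.\tag{20}$$

Maxwell fields obey (S). For any solution with $\Lambda>0$, the constraint (3) gives $K\ge c$ or $K\le-c$ on each boundary. There are three cases.

* If $K\ge c$ on $\Sigma_2$, then (17) with $\gamma=1$ gives $\Lambda\le\Lambda_{max}$.
* If $K\le-c$ on $\Sigma_1$, the time reverse of (17) gives $A_1>A_2$, contrary to the data.
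* If $K>0$ on $\Sigma_1$ and $K<0$ on $\Sigma_2$, the barrier theorem [24] gives a spacelike Cauchy surface with $K=0$ between them. By (3) it has positive scalar curvature, which is impossible on the torus [25].

To fill the half-line, consider flat Friedmann universes with radiation density $E/a^4$. The variable $b=a^2$ obeys $\frac34\dot b^2=\Lambda b^2+E$ and $\ddot b=\frac43\Lambda b$. Let $S(t)$ solve the second equation with $S(0)=0$ and $\dot S(0)=1$. The solution of proper duration $\tau$ is

$$b(t)=\frac{b_1S(\tau-t)+b_2S(t)}{S(\tau)},\qquad E=\frac{3\left(b_1^2+b_2^2-2b_1b_2\dot S(\tau)\right)}{4S(\tau)^2}.\tag{21}$$

Put $\omega=\sqrt{4|\Lambda|/3}$. We have $b>0$, $E>0$ and $\dot b(0)>0$ for $0<\tau<\tau_m$. Here $\tau_m$ equals $\pi/\omega$, $\infty$ or $\omega^{-1}\ln(b_2/b_1)$ for negative, zero or positive $\Lambda$, respectively.

The four-volume is $\int_0^\tau b^{3/2}dt$. The function $\dot b+\partial_\tau b$ solves the linear equation, equals $\dot b(0)$ at $t=0$ and vanishes at $t=\tau$. Therefore

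$$\partial_\tau\!\int_0^\tau b^{3/2}dt=b_1^{3/2}+\frac32\,\dot b(0)\int_0^\tau b^{1/2}\,\frac{S(\tau-t)}{S(\tau)}\,dt>0 .$$

As $\tau$ runs through $(0,\tau_m)$, the volume grows from zero to infinity if $\Lambda\le0$, and to $(A_2-A_1)/\sqrt{3\Lambda}$ if $\Lambda>0$. Each $\Lambda<\Lambda_{max}$ thus gives exactly one such universe with volume $V$. By the implicit function theorem, it depends analytically on $\Lambda$.

The conformal duration $\Delta\eta=\int dt/a$ is then a positive analytic function of $\Lambda$. For $\Lambda<0$, concavity of $b$ gives $\Delta\eta\le\pi/(\omega a_1)$, which tends to zero as $\Lambda\to-\infty$. So $\Delta\eta$ is not constant on any interval, and it is rational for a dense set of $\Lambda$.

For such $\Lambda$, choose a non-zero $\nu\in2\pi\mathbb Z$ with $\nu\Delta\eta\in\pi\mathbb Z$, and measure $\eta$ from $\Sigma_1$. Give two of the Maxwell fields the potentials

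$$C\sin\nu\eta\,(\cos\nu z,\sin\nu z,0),\qquad C\sin\nu\eta\,(-\sin\nu z,\cos\nu z,0),$$

and give the other four the analogous potentials along the other two axes. All six solve the Maxwell equations and vanish on both boundaries.

In each wave the electric and magnetic fields are parallel to one unit vector $e$. The Poynting vector vanishes, and in the flat conformal frame the energy density is $C^2\nu^2/2$ and the stress is $\frac12C^2\nu^2(\delta_{ij}-2e_ie_j)$. The sum over the six waves is homogeneous isotropic radiation with $E=3C^2\nu^2$. Choosing $C$ to match (21) completes the construction. ∎

These solutions are expanding for $\Lambda\ge0$ and, by continuity, for small negative $\Lambda$. Even among expanding solutions, the data therefore do not fix the sign of the CC. The solutions with $\Lambda$ below the range (11) have recollapsed before reaching $\Sigma_2$, which shows that the hypothesis of expansion is needed.

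### 4.2. Spherical space forms

**Result 5.** *Let $\Sigma=S^3/\Gamma$, with round boundary metrics of any radii $a_1,a_2$, and let $V>0$. Couple UG to a conformal scalar that vanishes on both boundaries. There are expanding solutions obeying (S) with these data and arbitrarily large $\Lambda$.*

On a closed Friedmann background, $\phi=C\sin\eta/a$ solves the scalar equation. Its stress tensor is that of radiation with $E=C^2/2$, so (S) holds. The boundary condition is met if $\Delta\eta=m\pi$ for a positive integer $m$.

Put $\Lambda=3H_0^2$ and $x=H_0a$, and take $H_0a_i>1$. In conformal time,

$$x'^2=\tfrac13H_0^2E-x^2+x^4,\qquad x''=2x^3-x .$$

Consider the solution that contracts from $H_0a_1$, bounces at $x=y\in(1/\sqrt2,1)$, and expands to $H_0a_2$. It has $H_0^2E/3=y^2-y^4>0$.

The force $2x^3-x$ is positive and increasing for $x>1/\sqrt2$, so $\Delta\eta$ is continuous and strictly decreasing in $y$. It diverges as $y$ approaches the equilibrium $1/\sqrt2$. It is less than $\pi$ at $y=1$, where $x$ is the secant of the conformal time from the bounce. For each $m$, the condition $\Delta\eta=m\pi$ therefore fixes $y$ as a continuous function of $H_0$.

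The four-volume of this solution is $V_m(H_0)=v_0H_0^{-4}\int x^4d\eta$, where $v_0$ is the volume of the unit space form. Using $x^2\ge1/2$, and $x'^2\ge3x^4/4$ for $x\ge2$, we obtain

$$\frac{m\pi v_0}{4H_0^4}\le V_m(H_0)\le v_0\Big(\frac{16m\pi}{H_0^4}+\frac{a_1^3+a_2^3}{H_0}\Big).\tag{22}$$

Given any large $H_*$, choose $m$ so that $V_m(H_*)>V$. Since $V_m\to0$ as $H_0\to\infty$, there is an $H_0>H_*$ with $V_m(H_0)=V$. ∎

These universes accumulate their four-volume while lingering near a very small Einstein static universe. Every closed three-manifold with finite fundamental group is a spherical space form [26]. Results 2 and 5 therefore give a dichotomy: *among expanding solutions obeying (S), all boundary data on $\Sigma$ bound $\Lambda$ from above if and only if $\pi_1(\Sigma)$ is infinite.*

## 5. Conclusions

We have examined the proposal of [4] that prescribing the four-volume determines the CC. Section 4 shows that this is not true exactly. The same data can admit a dense set of values, including Planckian values of either sign if recollapse or spherical topology is allowed.

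What the old CC problem requires is that the CC be small whatever the vacuum energy, and Section 3 establishes this for inhomogeneous solutions. For an expanding universe with infinite fundamental group and ordinary matter, (11) confines $\Lambda$ to a range set by the time scale $V/A_2$ and by the geometry of the final slice. For flat and open final slices, the upper bound (10) needs only the null energy condition in the interior, so it survives inflation and phase transitions. With bounded initial expansion, the range shrinks to a point in the limit (19).

This bears on the objection in [7]. No curvature of space-time is prescribed, and $V$ need not be matched to the vacuum energy or to anything else. It suffices that the data satisfy inequalities. For example, if the final slice is flat and expanding, any $V/A_2\ge10^{60}$ in Planck units gives $\Lambda<10^{-120}$.

The results have limits. They do not explain why $V/A_2$ is large. They are a priori bounds, and do not assert that a solution exists for general data. The constant $\Lambda_*$ is sensitive to small-scale structure in $h_2$, and we have not optimized it. Finally, the treatment is semi-classical: loops enter through the vacuum energy and the effective potential, while higher-curvature terms and state-dependent violations of the energy conditions are not included. It remains open whether Result 1 extends to arbitrary final metrics under the dominant energy condition.

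## Abbreviations

CC, cosmological constant; UG, unimodular gravity.
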